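\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand\be{\begin{equation}}
\newcommand\ee{\end{equation}}
\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\PP{\mathbb{CP}}
\newcommand\re{\mathrm{e}}
\newcommand\ri{\mathrm{i}}
\newcommand\ud{\mathrm{d}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cO{\mathcal{O}}
\newcommand\cU{\mathcal{U}}
\newcommand\tr{\operatorname{tr}}

\title{Non-Abelian Vortices in the ABJM Model\\ with Unbroken Gauge Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
{\bfseries Abstract.} We prove existence theorems for the matrix-valued BPS vortex equations of the mass-deformed ABJM model in which two scalar fields are holomorphic. The vacuum consists of $r$ equal fuzzy spheres and leaves a $U(r)$ Chern--Simons gauge symmetry unbroken. No diagonal ansatz is made. Every pair of holomorphic matrices which is of vacuum type outside a finite set is realized by a finite-energy solution. The solutions are mapped, with compact fibers, onto an explicit space of algebraic data. Each simple vortex may be assigned an arbitrary point of $\C\times\PP^{2r-1}$, which gives $4rn$ parameters for $n$ vortices before the quotient by $U(r)$, as for instantons. For a single sphere of size greater than $n$, the space of data is the Hilbert scheme of $n$ points on $\C\times\PP^1$.
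\end{quote}

\section{Introduction}

The Chern--Simons--matter theory of Aharony, Bergman, Jafferis, and Maldacena (ABJM) \cite{abjm} describes $N$ M2-branes. After a mass deformation its vacua become direct sums of fuzzy spheres \cite{GRVV}. A vacuum made of $r$ equal spheres leaves a group $U(r)$ unbroken. It is interpreted as $r$ coincident M5-branes, or D4-branes in ten dimensions, wrapped on $\R^2\times S^2$ \cite{NPR,LNP}. In this picture the vortices of the model are D0-branes \cite{AK}, so their moduli should be those of $U(r)$ instantons on $\R^2\times S^2$.

The vortices constructed so far show only a small part of this structure. Kim, Kim, Kwon, and Nakajima \cite{KKKN} and Auzzi and Kumar \cite{AK} reduced the half-BPS equations to systems of scalar equations, which were solved by Han and Yang \cite{HY} and by Lieb and Yang \cite{LY} through convex minimization. Han and Yang close their paper with the question of how many parameters the solutions have once the ansatz is dropped. Vortices with less supersymmetry were studied in \cite{AMS,Go}, again under a diagonal ansatz. There one meets the Chern--Simons--Higgs equation and the skew-symmetric system solved by Lin, Ponce, and Yang \cite{LPY}. The existence theory for Chern--Simons systems of higher rank \cite{Y,HLY} also concerns scalar unknowns.

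Three difficulties appear when the ansatz is dropped. The unknowns do not commute. The two Chern--Simons levels have opposite signs, so there is no convex functional to minimize. Finally, the vacuum has a stabilizer of positive dimension. The last point separates our problem from the correspondence between planar vortices and holomorphic data proved by Venugopalan and Woodward for Yang--Mills vortices \cite{VW}, and conjectured by Gudnason for Chern--Simons vortices \cite{Gud}, where the continuous gauge symmetry is completely broken. The potential does not constrain the unbroken gauge field, whose holonomy at infinity is not known in advance. Hence solutions on large discs may lose their holomorphic data as the radius grows.

In this paper we solve the matrix equations for arbitrarily prescribed vortices, for every number and size of the spheres. The proof has two main ingredients. The first is a scalar identity for the Kempf--Ness function \cite{KN} of the vacuum. It bounds the energy density and the curvature in a way that is insensitive to the signs of the levels. The second is a normalization of the unbroken gauge field. We use for this field, and for it alone, a second conformal structure in which the plane is a disc of finite radius, and we impose a Dirichlet condition on the boundary of that disc. This prevents the loss of data and recovers the size moduli of the instantons. The use of Hermitian metrics as unknowns and the comparison inequality for them are due to Donaldson \cite{D}. The relation between pairs of matrices and sheaves is classical; see \cite{Ga,Ri,ACK}.

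We do not prove that a datum determines only one solution. We also do not treat doubly periodic or non-topological solutions, or vortices which mix spheres of different sizes.

The paper is organized as follows. Section 2 presents the equations and the main results. Section 3 contains the algebraic preliminaries and the gauge-invariant estimates. In Section 4 we solve a Dirichlet problem on discs by a degree argument and pass to the full plane. Section 5 treats the case of one sphere. In Section 6 we work out concrete families and count their parameters.

\section{Vortex equations and main results}

Fix integers $m\ge2$ and $r\ge1$, and let $N=rm$. Let $S^j$ be the space of homogeneous polynomials of degree $j$ in $w_1,w_2$, in which the monomials $w_1^iw_2^l$ are orthogonal and have squared length $i!\,l!$. We set $S^{-1}=0$ and
\[
W_1=S^{m-2},\quad W_2=S^{m-1},\quad E_j=W_j\otimes\C^r,\quad W=W_1\oplus W_2,\quad E=E_1\oplus E_2.
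\]
A \emph{pencil} is a pair $Y=(Y^1,Y^2)$ of linear maps between two vector spaces. We consider the sector of the $U(N)\times U(N)$ model in which $Y^3=Y^4=0$ and $Y^1,Y^2$ map $E_1$ to $E_2$. As $N\times N$ matrices they have $r$ zero columns. Put
\be
M_1=\sum_aY_a^\dagger Y^a,\qquad M_2=\sum_aY^aY_a^\dagger,\qquad Z^a=M_2Y^a-Y^aM_1+Y^a .
\ee
Let $k>0$ be the level and $\mu>0$ the mass parameter. We measure $Y$ in units of $\sqrt{k\mu/2\pi}$ and lengths in units of $1/(\sqrt2\mu)$. The potential density is then a multiple of $|Z|^2$ \cite{GRVV}. Write $D_jY=\partial_jY+\ri A_jY-\ri Y\hat A_j$, and let $F_1$ and $F_2$ be the magnetic fields of $\hat A$ and $A$. The Bogomol'nyi conditions $(D_1+\ri D_2)Y^a=0$ and $D_0Y^a=\pm\ri\mu Z^a$, together with the Gauss laws, give for the appropriate sign
\be\label{bps}
(D_1+\ri D_2)Y^a=0,\qquad F=(F_1,F_2)=\cF(Y)\equiv\Big(\sum_aY_a^\dagger Z^a,\ \sum_aZ^aY_a^\dagger\Big);
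\ee
compare \cite{AMS,Go}. The energy of a solution is
\be
\mathsf E=\frac{k\mu}{2\pi}\int_{\R^2}\big(|DY|^2+|Z|^2\big)\,\ud x .
\ee

Let $y^a:W_1\to W_2$ be multiplication by $w_a$. The pencil $Y_0=y\otimes1$ has $M_1=m$ and $M_2=m-1$, so $Z=0$. This is the vacuum with $r$ equal spheres. Its stabilizer is $1\otimes U(r)$, and we denote its orbit under the unitary gauge group by $\cU_0$. A \emph{topological vortex} is a smooth solution of \eqref{bps} on $\R^2=\C$ such that $\operatorname{dist}(Y,\cU_0)\to0$ at infinity. The finite-energy solutions of \cite{KKKN,HY} are topological vortices with $r=1$ and $m=N$.

To locate the vortices, let $\Theta(Y)$ be the determinant of the map
\be\label{T}
E_1^{\,m}\to E_2^{\,m-1},\qquad (x_1,\dots,x_m)\mapsto\big(Y^1x_j-Y^2x_{j+1}\big)_{j=1,\dots,m-1}.
\ee
We shall see that $\Theta(Y)\ne0$ exactly when $Y$ is equivalent to $Y_0$ under $GL(E_1)\times GL(E_2)$. For a solution of \eqref{bps}, $\Theta(Y)$ is a holomorphic section of a line bundle. Its zeros are the \emph{vortex points}, and their total multiplicity $n$ is the \emph{vortex number}. We write $B_\rho=\{|z|<\rho\}$.

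\begin{theorem}\label{th1}
Consider the equations \eqref{bps} for any $m\ge2$ and $r\ge1$.

(i) Let $\Phi=(\Phi^1,\Phi^2)$ be any pair of holomorphic maps $\C\to\operatorname{Hom}(E_1,E_2)$ such that $\Theta(\Phi)$ has finitely many zeros, all in $B_\rho$. There exists a topological vortex which is complex gauge equivalent to $\Phi$ on $B_\rho$ and has no other vortex points.

(ii) Conversely, every topological vortex has finitely many vortex points, and
\be
\operatorname{dist}(Y,\cU_0)+|F|\le C\re^{-c|z|}
\ee
for some constants $C,c>0$.

(iii) Every topological vortex has quantized energy and flux:
\be
\mathsf E=k\mu n,\qquad \int_{\R^2}\tr F_1\,\ud x=\int_{\R^2}\tr F_2\,\ud x=2\pi n .
\ee
\end{theorem}

Our second theorem is more precise. Let $\cO$ be the ring of entire functions. A \emph{vortex datum} is a pair $\cE=(\cE_1,\cE_2)$, where $\cE_j$ is an $\cO$-module of meromorphic $E_j$-valued functions, with the following properties.
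\begin{enumerate}
\item[(a)] $\cE_j$ contains $E_j\otimes\cO$, and the quotient has finite dimension $\ell_j$.
\item[(b)] $Y_0^a\cE_1\subset\cE_2$ for $a=1,2$.
\item[(c)] A meromorphic $\C^r$-valued function $v$ with $W_j\otimes v\subset\cE_j$ for $j=1,2$ has no poles.
\end{enumerate}
Thus a datum prescribes finitely many polar parts. We regard $\cE_1,\cE_2$ as holomorphic bundles, joined by the pencil $Y_0$. We shall see that its vortex points are the poles and that $n=(m-1)\ell_2-m\ell_1$. The group $U(r)$ acts on the data through the factor $\C^r$.

\begin{theorem}\label{th2}
Fix $\rho>0$. To each gauge class of topological vortices with vortex points in $B_\rho$ one can assign a $U(r)$-orbit of data with poles in $B_\rho$, in such a way that the following hold.

(i) Over $B_\rho$, the holomorphic pencil of the vortex is isomorphic to that of its datum.

(ii) Every datum with poles in $B_\rho$ occurs.

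(iii) The vortices with a given datum form a compact set, modulo gauge transformations, for smooth convergence on compact sets.
\end{theorem}

The assignment is constructed in Section 4.1. For $r=1$ it involves no choices and does not depend on $\rho$. In two basic cases the data can be listed explicitly.

\begin{theorem}\label{th3}
(i) Let $r=1$ and $n<m$. The data of vortex number $n$ are in natural bijection with the points of $\operatorname{Hilb}^n(\C\times\PP^1)$. Hence the space of topological $n$-vortices is mapped onto this Hilbert scheme, with compact fibers.

(ii) Let $m$, $r$, and $n$ be arbitrary. For any distinct points $p_1,\dots,p_n\in B_\rho$ and any orientations $[t_1],\dots,[t_n]\in\PP^{2r-1}=\mathbb P(S^1\otimes\C^r)$, there is a topological vortex with a simple vortex point of orientation $[t_j]$ at each $p_j$. Two such solutions are gauge inequivalent unless their parameters differ by a permutation and a common element of $U(r)$.
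\end{theorem}

Block sums of solutions are again solutions. These theorems therefore also give vortices in vacua with spheres of several sizes.

\section{The vacuum orbit and gauge-invariant estimates}

\subsection{The vacuum orbit}

Pairs $g=(g_1,g_2)$ act on pencils by $g\cdot Y=g_2Yg_1^{-1}$. We write $[\xi,Y]=\xi_2Y-Y\xi_1$ and use the real trace inner product. Put
\[
\zeta=(-m,\,m-1),\qquad \nu(Y)=(m-M_1,\,M_2-m+1),\qquad \epsilon(\xi_1,\xi_2)=(-\xi_1,\xi_2).
\]
Direct computation shows that, for Hermitian $\xi$,
\be\label{alg}
\langle\nu,\xi\rangle=\langle[\xi,Y],Y\rangle-\langle\zeta,\xi\rangle,\qquad Z=[\epsilon\nu,Y],\qquad \langle\cF(Y),\nu\rangle=|Z|^2 .
\ee
From \eqref{T} we also have
\be\label{semi}
\Theta(g\cdot Y)=(\det g_2)^{m-1}(\det g_1)^{-m}\,\Theta(Y).
\ee

We use Kronecker's classification \cite[Ch.~XII]{Ga}, \cite[\S3.2]{Ri}. Every pencil is a direct sum of indecomposable ones, whose dimensions are $(j,j+1)$, $(j,j)$, or $(j+1,j)$. The only indecomposable pencil of dimensions $(j,j+1)$ is $S^{j-1}\rightrightarrows S^j$. A morphism between two such pencils is multiplication by a polynomial. In particular, the endomorphisms of $Y_0$ are the matrices $1\otimes x$.

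Let $\cU=\{\Theta\ne0\}$, and define on $\cU$ the Kempf--Ness function
\be
\Psi(Y)=\tfrac12\big(|Y|^2-|Y_0|^2\big)-\ln\big|\Theta(Y)/\Theta(Y_0)\big| .
\ee

\begin{lemma}\label{le1}
The set $\cU$ is the orbit of $Y_0$ under $GL(E_1)\times GL(E_2)$. The function $\Psi$ is nonnegative, vanishes exactly on $\cU_0$, has compact sublevel sets, and satisfies $|Y|^2\le C(1+\Psi)$. There are $\delta,c_0>0$ such that, when $\Psi\le\delta$,
\be\label{gap}
|Z|^2\ge c_0\Psi,\qquad \operatorname{dist}(Y,\cU_0)+|\cF(Y)|\le C\sqrt\Psi .
\ee
\end{lemma}

\begin{proof}
Suppose that $x_j\in S^{m-2}$ and $w_1x_j=w_2x_{j+1}$ for all $j<m$. Then $w_2^{m-1}$ divides $x_1$, so all $x_j$ vanish. Hence $\Theta(Y_0)\ne0$. Conversely, if \eqref{T} is invertible, the dimensions $(d_1,d_2)$ of every indecomposable summand of $Y$ satisfy $md_1=(m-1)d_2$. So they equal $(m-1,m)$, and $Y$ is equivalent to $Y_0$.

Up to a unitary transformation, each $Y\in\cU$ is $\re^\xi\cdot Y_0$ with $\xi$ Hermitian. By \eqref{semi}, the function $s\mapsto\Psi(\re^{s\xi}\cdot Y_0)$ has first derivative $\langle\nu,\xi\rangle$ and second derivative $2|[\xi,\re^{s\xi}\cdot Y_0]|^2$. Since $\nu(Y_0)=0$, we get $\Psi\ge0$, with equality only on $\cU_0$. Since $\Theta$ is a polynomial, $|Y|^2\le C(1+\Psi)$. On a sublevel set $|\Theta|$ is also bounded below, which gives compactness.

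Near $\cU_0$ we may take $\xi$ small and orthogonal to all $1\otimes x$. Then $\Psi$ is comparable to $|\xi|^2$, and
\[
\nu=\mathcal G\xi+O(|\xi|^2),\qquad \langle\mathcal G\xi,\eta\rangle\equiv2\langle[\xi,Y_0],[\eta,Y_0]\rangle .
\]
Thus $Z=[\epsilon\mathcal G\xi,Y_0]+O(|\xi|^2)$. If the linear term vanishes, then $\mathcal G\xi=\epsilon(1\otimes x)$ for some Hermitian $x$. Pairing with $1\otimes x$ gives $0=(\dim W_2-\dim W_1)|x|^2=|x|^2$. Hence $\mathcal G\xi=0$ and $\xi=0$. So $|Z|$ is comparable to $|\xi|$, and \eqref{gap} follows.
\end{proof}

\subsection{Pencils and data}

For $Y\in\cU$, let $\Lambda(Y)$ be the space of morphisms from $y$ to $Y$, that is, of pairs $\gamma_j:W_j\to E_j$ with $\gamma_2y^a=Y^a\gamma_1$. It has dimension $r$ and depends smoothly and equivariantly on $Y$. The evaluation map $\mathrm{ev}:W\otimes\Lambda(Y)\to E$ is an isomorphism.

Now let $\Phi$ be a holomorphic pencil for which $\Theta(\Phi)$ has a finite zero set $S$. The spaces $\Lambda(\Phi(z))$ form the kernel of a holomorphic bundle map off $S$. As the base is a Riemann surface, they extend across $S$ to a holomorphic subbundle $\Lambda\subset\operatorname{Hom}(W,E)$. A holomorphic frame $\gamma^1,\dots,\gamma^r$ of $\Lambda$ turns $\mathrm{ev}$ into a holomorphic pair $g=(g_1,g_2)$ such that
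\be\label{g}
g_2Y_0=\Phi g_1,\qquad g\ \text{is invertible exactly off }S .
\ee
Then $\cE_j=g_j^{-1}(E_j\otimes\cO)$ is a datum. Condition (c) expresses the linear independence of the $\gamma^b$ at every point.

Conversely, holomorphic bundles over $\C$ are trivial. So bases of $\cE_1$ and $\cE_2$ turn any datum into such a pair $(\Phi,g)$. The function $\det g_j$ has $\ell_j$ zeros, and \eqref{semi} gives $n=(m-1)\ell_2-m\ell_1$. In particular, Theorem \ref{th1}(i) follows from Theorem \ref{th2}.

\subsection{A scalar identity and its consequences}

\begin{lemma}\label{le2}
Let $\rho<R\le\infty$ and $0\le t\le1$, with $t=1$ if $R=\infty$. Suppose that
\be\label{bpst}
(D_1+\ri D_2)Y=0,\qquad F=t\cF(Y)\qquad\text{in }B_R .
\ee
Suppose that $\Theta(Y)$ vanishes exactly on a finite set $S\subset B_\rho$, with multiplicities $n_p$. Suppose also that $Y\in\cU_0$ on $\partial B_R$, or that $\Psi\to0$ at infinity if $R=\infty$. Then
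\begin{gather}
\int_{B_R}\big(|DY|^2+t|Z|^2\big)\,\ud x=2\pi n,\label{en}\\
\Psi\le C+\sum_{p\in S}n_p\ln^+\frac1{|z-p|},\qquad |Y|+|F|\le C .\label{sup}
\end{gather}
The constant $C$ does not depend on the solution or on $t$. If $t=1$, it does not depend on $R$ either, and
\be\label{dec}
\Psi\le C\re^{-\sqrt{c_0}\,|z|}\qquad\text{for }|z|\ge\rho .
\ee
\end{lemma}

\begin{proof}
The first equation in \eqref{bpst} gives $(D_1^2+D_2^2)Y=[F,Y]$. Together with \eqref{semi} it also gives $\Delta\ln|\Theta(Y)|=\langle F,\zeta\rangle+2\pi\sum n_p\delta_p$. By \eqref{alg} we obtain the identity
\be\label{id}
\Delta\Psi=e-2\pi\sum_{p\in S}n_p\delta_p,\qquad e\equiv|DY|^2+t|Z|^2\ge0 .
\ee
If $R<\infty$, then $\nabla\Psi=0$ on $\partial B_R$, because $\cU_0$ consists of minima of $\Psi$. If $R=\infty$, let $\bar\Psi(s)$ be the mean over $|z|=s$. It tends to zero, and $s\bar\Psi'(s)$ is nondecreasing for $s>\rho$, so $s\bar\Psi'(s)\to0$. In both cases \eqref{en} follows.

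Let $R<\infty$. The function $\Psi+\sum n_p\ln|z-p|$ is subharmonic, so it is at most $n\ln2R$. By Lemma \ref{le1}, $Y$ is then bounded in every $L^q$ with $q<\infty$. Since
\[
\Delta|Y|^2\ge2\langle[F,Y],Y\rangle\ge-C(1+|Y|^6)
\]
and $|Y|$ is bounded on the boundary, $|Y|$ is bounded. This proves \eqref{sup} with a constant depending on $R$.

Now let $t=1$. Put $f=\min\{(\Psi-\delta/2)^+,\delta/2\}$, extended by zero outside $B_R$. This function has compact support. Where $\delta/2\le\Psi\le\delta$, the quantity $|Z|$ is bounded below by \eqref{gap}, and so
\[
|\nabla\Psi|\le C|DY|\le C|DY||Z|\le Ce .
\]
Hence $\int|\nabla f|\le Cn$. For any $T\ge\rho$ there is an $s\in(T,2T)$ such that the oscillation of $f$ on $|z|=s$ is at most $Cn/T$. Integration along rays shows that the mean of $f$ on this circle is also at most $Cn/T$.

Fix $T$ so large that these two bounds add up to less than $\delta/2$, and put $R_0=2T$. Then $\Psi<\delta$ on the circle, and by the maximum principle $\Psi\le\delta$ for $|z|\ge R_0$. There \eqref{gap} and \eqref{id} give $\Delta\Psi\ge c_0\Psi$, whence $\Psi\le\delta\re^{-\sqrt{c_0}(|z|-R_0)}$. The argument of the second paragraph, applied on $B_{\min\{R,R_0\}}$, completes the proof.
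\end{proof}

By Uhlenbeck's theorem \cite{U}, a connection with bounded curvature has, on each sufficiently small disc, a Coulomb gauge in which it is bounded in $W^{1,q}$. In this gauge \eqref{bpst} is an elliptic system with polynomial nonlinearity. So \eqref{sup} implies interior bounds for all derivatives of the connection and of $Y$. We refer to these as the \emph{interior estimates}.

We can now prove parts (ii) and (iii) of Theorem \ref{th1}. For a topological vortex, $\Theta(Y)\ne0$ near infinity, so its zero set is finite and Lemma \ref{le2} applies. The decay follows from \eqref{gap} and \eqref{dec}, and the energy is given by \eqref{en}. Next, $\tr F_1=\tr F_2$ by \eqref{bps}. Hence $\langle F,\zeta\rangle=-\tr F_1$ and
\[
\tfrac12\Delta|Y|^2=e-\tr F_1 .
\]
The right-hand side is integrable and $|Y|^2$ has a limit at infinity. Taking circle means, we see that its integral is zero. This gives the flux.

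\section{Solution over the full plane}

We recall two facts from \cite{D}, stated for a holomorphic bundle over a disc. Let $F_H$ be the curvature of the Chern connection of a Hermitian metric $H$, with the sign for which $F_H=\frac12\Delta\ln H$ in rank one. This agrees with the sign in \eqref{bps}. First, every smooth metric on the boundary extends uniquely to a flat metric. Second, the function
\[
q(H,H')=\ln\frac{\tr(H^{-1}H')+\tr(H'^{-1}H)}{2\,\mathrm{rank}}\ge0,
\]
which vanishes only when $H=H'$, satisfies
\be\label{don}
\Delta q(H,H')\ge-C\big(|F_H|+|F_{H'}|\big).
\ee

\subsection{Normalization of the unbroken gauge field}

Consider a solution as in Lemma \ref{le2}. We give its bundle $\Lambda$ the metric $|\gamma|^2=\tr(\gamma^\dagger\gamma)/(2m-1)$ and the induced unitary connection, with curvature $F_\Lambda$. This connection is the unbroken $U(r)$ gauge field.

\begin{lemma}\label{le3}
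Suppose in addition that the pencil is isomorphic over $B_\rho$ to a fixed pencil $\Phi$. Then $\int_{B_R}|F_\Lambda|\le C$, and $|F_\Lambda|$ is bounded on compact subsets of $B_R\setminus S$. The bounds do not depend on the solution or on $t$. For $t=1$ they remain uniform as $R\to\infty$.
\end{lemma}

\begin{proof}
As $\Lambda$ is a holomorphic subbundle, $F_\Lambda=PFP+\beta^\dagger\beta$. Here $P$ is the orthogonal projection onto $\Lambda$, and $\beta$ is a fixed multiple of the second fundamental form. Outside any neighborhood of $S$, the pencil $Y$ stays in a compact subset of $\cU$ by \eqref{sup}. There $P$ is a smooth equivariant function of $Y$, and so $|F_\Lambda|\le C(|F|+|DY|^2)$. Lemma \ref{le2}, \eqref{gap}, and the interior estimates give both bounds away from $S$.

Near $S$ we have $F_\Lambda\ge-C$, so it suffices to bound the integral of the trace from above. Let $\omega=\ln|\det\mathrm{ev}_2|$, computed in unitary frames. This is a continuous invariant function of $Y\in\cU$, and
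\[
\Delta\omega=\tr F_2-m\tr F_\Lambda+2\pi\sigma ,
\]
where $\sigma$ is the counting measure of the $\ell_2$ zeros of $\det g_2$. Test this with a cutoff function $\chi\ge0$ which is supported in $B_\rho$ and equals $1$ near $S$. Since $\omega$ is bounded on the support of $\Delta\chi$, we get $\int\chi\tr F_\Lambda\le C$.
\end{proof}

Fix a smooth function $\kappa:[0,\infty)\to(0,1]$ such that $\kappa=1$ on $[0,\rho]$ and $\int_\rho^\infty\kappa(s)s^{-1}\ud s<\infty$. Set
\be\label{psi}
\varrho(s)=\rho\exp\int_\rho^s\frac{\kappa(s')}{s'}\,\ud s',\qquad \psi(s\re^{\ri\theta})=\varrho(s)\re^{\ri\theta}.
\ee
Then $\psi$ is a diffeomorphism of $\C$ onto a disc of finite radius $\varrho_*$, and it is the identity on $B_\rho$. Let $J'$ be the complex structure on $\R^2$ for which $\psi$ is holomorphic, and let $\partial'$ be the $(1,0)$-part of $\ud$ for $J'$. The corresponding Laplacian, taken relative to the Euclidean area element, is
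\[
\Delta'=\frac1s\,\partial_s\Big(\frac s\kappa\,\partial_s\Big)+\frac\kappa{s^2}\,\partial_\theta^2 .
\]
Its Green function $G(z,z')$ is the Dirichlet Green function of the disc, evaluated at $\psi(z)$ and $\psi(z')$. For $f\ge0$ write $Gf=\int G(\cdot,z')f(z')\,\ud x'$. Then
\be\label{mean}
\int_0^{2\pi}Gf(s\re^{\ri\theta})\,\ud\theta\le\|f\|_{L^1}\ln\frac{\varrho_*}{\varrho(s)} .
\ee

On a surface, a connection defines a holomorphic structure for every complex structure of the base. Thus $\Lambda$ is also a $J'$-holomorphic bundle, and \eqref{don} holds for it with $\Delta'$ in place of $\Delta$. We call a $J'$-holomorphic frame of $\Lambda$ \emph{normalized} if its Gram matrix $h$ satisfies
\be\label{norm}
\lim_{s\to\infty}\int_0^{2\pi}q(h,1)(s\re^{\ri\theta})\,\ud\theta=0 .
\ee

\begin{lemma}\label{le4}
Every topological vortex with $S\subset B_\rho$ has a normalized frame. It is unique up to a constant element of $U(r)$, and it satisfies
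\be\label{green}
q(h,1)\le C\,G|F_\Lambda| .
\ee
\end{lemma}

\begin{proof}
On $B_s$, take the flat metric on the $J'$-holomorphic bundle $\Lambda$ which agrees with the given metric on $\partial B_s$. A parallel orthonormal frame of this flat metric is $J'$-holomorphic. By \eqref{don} its Gram matrix in the given metric obeys \eqref{green}. The right-hand side of \eqref{green} is locally bounded, since $F_\Lambda$ is smooth and integrable. By Montel's theorem, a subsequence of these frames converges as $s\to\infty$ to a frame satisfying \eqref{green}. By \eqref{mean} this frame is normalized.

Two normalized frames differ by a $J'$-holomorphic matrix $u$ with $h=u^\dagger h'u$. The functions $\ln^+\|u^{\pm1}\|$ are subharmonic for $J'$. Since $\ln^+\|h^{\pm1}\|\le C(q+\sqrt q)$ with $q=q(h,1)$, and likewise for $h'$, their circle means tend to zero. So $\|u^{\pm1}\|\le1$. Thus $u$ is unitary and holomorphic, hence constant.
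\end{proof}

A normalized frame is holomorphic in the usual sense on $B_\rho$. By Section 3.2 it determines polar parts at the points of $S$, and therefore a datum, up to $U(r)$. This is the assignment of Theorem \ref{th2}, and part (i) of that theorem holds by construction. For $r=1$, two holomorphic frames on $B_\rho$ differ by a nonvanishing function, which does not change the datum.

\subsection{The equation for the metric}

Fix a datum with poles in $B_\rho$, represented by $(\Phi,g)$ as in \eqref{g}, with frame $\gamma^1,\dots,\gamma^r$. Our unknown is a Hermitian metric $H=(H_1,H_2)$ on $E$. Put
\be
h=\tau(H),\qquad \tau(X)_{bc}\equiv\frac1{2m-1}\tr\big(\gamma^{b\dagger}X\gamma^c\big).
\ee
Thus $h$ is the Gram matrix of the frame. Define the $r\times r$ matrix $\alpha$ by
\be
\alpha\,\ud\bar z=(h^{-1}\partial'h)^{0,1},
\ee
where the $(0,1)$-part refers to the standard complex structure. It vanishes wherever $\kappa=1$, and in particular on $B_\rho$. We give $E$ the holomorphic structure
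\be\label{twist}
\bar\partial+g(1\otimes\alpha)g^{-1}\,\ud\bar z ,
\ee
and from now on $F_H$ denotes the curvature of the Chern connection of $H$ for \eqref{twist}.

The added term commutes with $\Phi$, so $\Phi$ is still holomorphic. The connection induced on $\Lambda$ is $\ud+h^{-1}\partial'h$, because this connection preserves $h$ and has $(0,1)$-part $\alpha\,\ud\bar z$. Hence the frame $\gamma^b$ is $J'$-holomorphic. It follows that a solution of
\be\label{master}
F_H=\cF_H(\Phi)\quad\text{in }\C,\qquad \Psi\to0\ \text{at infinity},
\ee
which satisfies \eqref{norm} is a topological vortex with the given datum. The subscript on $\cF$ indicates that adjoints are taken with respect to $H$, and $\Psi$ is computed in unitary frames. Conversely, every vortex with this datum takes the form \eqref{master} when it is written in its normalized frame.

For $R>\rho+1$, choose a smooth $\kappa_R:[0,R]\to(0,1]$ which equals $\kappa$ on $[0,R-1]$ and equals $1$ near $R$. For $0\le t\le1$, repeat the above construction with $1-t+t\kappa_R$ in place of $\kappa$, and consider the problem
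\be\label{disc}
F_H=t\cF_H(\Phi)\quad\text{in }B_R,\qquad H=H_0\equiv(gg^\dagger)^{-1}\quad\text{on }\partial B_R .
\ee
The metric $H_0$ is defined off $S$, and it is flat for the untwisted structure. The boundary condition gives $Y\in\cU_0$ and $h=1$ on $\partial B_R$. So Lemmas \ref{le2} and \ref{le3} apply.

\subsection{Estimates for the metric}

Let $H\in C^{2,1/2}(\overline{B_R})$ solve \eqref{disc}. Let $G_R$ be the Green function of $B_R$ for the complex structure in use. By \eqref{don},
\be\label{hb}
q(h,1)\le C\,G_R|F_\Lambda| .
\ee
Lemma \ref{le3} shows that the right-hand side is bounded on compact subsets of $B_R\setminus S$. On such sets $Y$ stays in a compact subset of $\cU$. So $\mathrm{ev}$ and its inverse are bounded in unitary frames, that is,
\[
C^{-1}(1\otimes h)\le g^\dagger Hg\le C(1\otimes h).
\]
Hence $H^{\pm1}$ is bounded on these sets. In $B_\rho$ there is no twist, and $\Delta q(H,1)\ge-C$ by \eqref{don} and \eqref{sup}. The maximum principle bounds $H^{\pm1}$ there as well.

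Next we bound derivatives, working in the local Coulomb gauges of the interior estimates. In $B_\rho$, the standard basis of $E$ is a holomorphic frame of bounded length. Away from $S$, the $\gamma^b$ are $J'$-holomorphic sections of $\Lambda$ of bounded length. In both cases we have bounded solutions of linear Cauchy--Riemann systems whose coefficients are bounded with all derivatives. It follows that
\be\label{loc}
H^{\pm1}\ \text{is bounded in }C^j(K)\ \text{for every $j$ and every compact }K\subset B_R .
\ee
These bounds are uniform in $t$.

For $t=1$ they are also uniform as $R\to\infty$ with $K$ fixed. Indeed, the radii of the image discs in \eqref{psi} converge to $\varrho_*$. So $G_R(z,z')\le C(1+\ln^+|z-z'|^{-1})$ for $z\in K$, with $C$ independent of $R$.

Finally, fix $R$ and consider a collar of $\partial B_R$ on which $\kappa_R=1$. There $\Delta q(H,H_0)\ge-C$. The function $q(H,H_0)$ is bounded on the inner circle and vanishes on the outer one. So $q(H,H_0)\le C(R-|z|)$, and $H-H_0$ is uniformly small near $\partial B_R$.

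In the collar the equation gives $|\Delta H|\le C(1+|\nabla H|^2)$. Let $w=\chi(H-H_0)$, where $\chi$ equals $1$ near $\partial B_R$ and is supported in a thinner collar. By \eqref{loc} we have $|\Delta w|\le C|\nabla w|^2+C_\chi$, with $C$ independent of $\chi$. The $L^p$-estimate and the Gagliardo--Nirenberg inequality give, for a fixed $p>4$,
\[
\|w\|_{W^{2,p}}\le C\|\nabla w\|_{L^{2p}}^2+C_\chi\le C\|w\|_{L^\infty}\|w\|_{W^{2,p}}+C_\chi .
\]
If the support of $\chi$ is thin enough, the first term on the right can be absorbed. The Schauder estimates then bound $H$ in $C^3(\overline{B_R})$. Thus the set of solutions $(t,H)$ of \eqref{disc} is compact in $[0,1]\times C^{2,1/2}$.

\subsection{Existence on a disc}

Consider the smooth maps $\mathcal N_t(H)=H\big(F_H-t\cF_H(\Phi)\big)$. They take positive Hermitian pairs of class $C^{2,1/2}$, with boundary value $H_0$, to Hermitian pairs of class $C^{0,1/2}$. We claim that they are Fredholm of index zero.

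Where there is no twist, the principal part of $\mathcal N_t$ is $\frac12\Delta H$. Elsewhere we use the frame $g$, in which $\tau$ is the normalized partial trace over $W$. Up to terms containing at most first derivatives of $H$,
\[
HF_H=2\big\{\partial_z\partial_{\bar z}H-(1\otimes\partial_{\bar z}\alpha^\dagger)H-H(1\otimes\partial_z\alpha)\big\}+\cdots .
\]
Applying $\tau$, and using the same formula for the bundle $\Lambda$, we find
\[
\tau(HF_H)=2\big\{\partial_z\partial_{\bar z}h-(\partial_{\bar z}\alpha^\dagger)h-h\,\partial_z\alpha\big\}+\cdots=hF_\Lambda+\cdots=\tfrac12\Delta'h+\cdots .
\]
Hence the principal part of the linearization is
\[
\dot H\mapsto\tfrac12\Delta\dot H+Q(\tau\dot H).
\]
Here $Q$ is a second-order operator, supported in a compact annulus, and $\tau Q$ has the same principal symbol as $\frac12(\Delta'-\Delta)$.

For $0\le\lambda\le1$, the symbol of $\frac12\Delta+\lambda Q\tau$ is triangular with respect to the subspace $\ker\tau$. Its diagonal entries are the symbols of $\frac12\Delta$ and $\frac12((1-\lambda)\Delta+\lambda\Delta')$. So all these operators are elliptic, and they equal $\frac12\Delta$ near the boundary. Their Dirichlet problems therefore have the same index, which is zero. This proves the claim.

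At $t=0$ there is no twist, and \eqref{disc} is the Dirichlet problem for a flat metric. It has exactly one solution. This solution is nondegenerate, since the linearization is a covariant Laplacian with Dirichlet conditions. We now use the mod $2$ degree of Smale \cite{Sm}: if a smooth homotopy of Fredholm maps of index zero has a compact zero set, and one end has exactly one zero, which is nondegenerate, then the other end has a zero. Thus \eqref{disc} has a solution $H_R$ for $t=1$.

\subsection{Passage to the limit}

By \eqref{loc}, a sequence $H_R$ with $R\to\infty$ converges smoothly on compact sets to a metric $H$. The limit solves the equation in \eqref{master}, and $\Psi\to0$ at infinity by \eqref{dec}. From \eqref{hb}, Lemma \ref{le3}, and the analogue of \eqref{mean} for $G_R$, we obtain in the limit
\be\label{fin}
\int_0^{2\pi}q(h,1)(s\re^{\ri\theta})\,\ud\theta\le C\ln\frac{\varrho_*}{\varrho(s)} .
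\ee
So \eqref{norm} holds, and $H$ is a topological vortex with the prescribed datum. This proves Theorem \ref{th2}(ii), and with it Theorem \ref{th1}(i).

Now consider all vortices with the given datum, written in the form \eqref{master}. They satisfy Lemmas \ref{le2} and \ref{le3} with $R=\infty$, and \eqref{green} replaces \eqref{hb}. So the bounds \eqref{dec}, \eqref{loc}, and \eqref{fin} hold uniformly. Any sequence of them therefore has a subsequence which converges to a vortex with the same datum. This proves Theorem \ref{th2}(iii).

\section{The special case of one sphere}

We prove Theorem \ref{th3}(i). Let $r=1$. Given a datum $\cE$, multiply it by the monic polynomial of least degree which removes all its poles. This gives a sub-pencil $I\subset W\otimes\cO$ of finite codimension, which is not contained in $(z-p)W\otimes\cO$ for any $p$. Conversely, each such $I$ arises from exactly one datum, because (a) and (c) determine the polynomial by which $I$ must be divided.

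The quotient $T=(W\otimes\cO)/I$ is a finite-dimensional pencil with an endomorphism $z$. Multiplication by a polynomial does not change $(m-1)\ell_2-m\ell_1$, so
\be\label{nT}
n=m\dim T_1-(m-1)\dim T_2 .
\ee
Each layer $(z-p)^iT/(z-p)^{i+1}T$ is a quotient of $T/(z-p)T$, and hence a proper quotient of the pencil $y$. A nonzero morphism from $y$ to $S^{j-1}\rightrightarrows S^j$ is injective. So no layer has an indecomposable summand of dimensions $(j,j+1)$. A summand of dimensions $(j,j)$ contributes $j$ to \eqref{nT}, and one of dimensions $(j+1,j)$ contributes $j+m$. If $n<m$, only the first kind can occur.

Pencils all of whose summands are of this kind are called regular. They are closed under extensions, and the functor
\[
\mathcal T\mapsto\big(H^0(\mathcal T(m-2))\rightrightarrows H^0(\mathcal T(m-1))\big)
\]
identifies sheaves of finite length on $\PP^1$ with regular pencils \cite[\S3.2]{Ri}. Under this identification, morphisms from $y$ correspond to sections of $\mathcal T$. Thus $T$, with its endomorphism $z$, is a sheaf of length $n$ on $\C\times\PP^1$ generated by one section. It is therefore the structure sheaf of a subscheme $\mathcal Z$ of length $n$, and $I$ consists of the elements of $W\otimes\cO$ which vanish on $\mathcal Z$.

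Conversely, let $\mathcal Z$ have length $n<m$. Choose an affine coordinate $w$ on $\PP^1$ which is finite on $\mathcal Z$. By the Cayley--Hamilton theorem, $1,w,\dots,w^{n-1}$ generate $\cO_{\mathcal Z}$ over $\C[z]$. So the restriction maps from $W_j\otimes\cO$ to $\mathcal Z$ are onto. Their kernels form a sub-pencil $I$ with $\dim T_1=\dim T_2=n$. As $n<m$, it is not contained in any $(z-p)W\otimes\cO$. The two constructions are inverse to each other, and Theorem \ref{th3}(i) now follows from Theorem \ref{th2}.

Let us compare this with the ansatz of \cite{KKKN,HY}. There $m=N$, the matrix $Y^2$ is constant and diagonal, and $Y^1$ has entries $f_1,\dots,f_{N-1}$ above the diagonal. By \eqref{semi}, $\Theta$ is a constant multiple of $\prod f_i^{N-i}$. If $f_i$ has $n_i$ zeros, then
\[
n=\sum_{i=1}^{N-1}(N-i)n_i ,
\]
and $\mathsf E=k\mu n$ is the energy found in those papers. The ansatz has $2\sum n_i$ real parameters. For $n<N$, the solutions of \eqref{bps} with the same energy cover the whole Hilbert scheme, whose real dimension is $4n$.

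\section{Some concrete examples}

We first prove Theorem \ref{th3}(ii). An element $t\in S^1\otimes\C^r$ is a vector of $r$ linear forms in $w_1,w_2$. Given distinct points $p_j$ and nonzero $t_j$, let $\cE_1$ and $\cE_2$ consist of the meromorphic functions which have at most simple poles at the $p_j$, no other poles, and
\be
\operatorname{Res}_{p_j}\cE_1\subset t_jS^{m-3},\qquad \operatorname{Res}_{p_j}\cE_2\subset t_jS^{m-2}.
\ee
Conditions (a) and (b) are clear. Condition (c) holds because $t_jS^{m-2}$ has dimension $m-1$, and so cannot contain $S^{m-1}\otimes v$ for a vector $v\ne0$. Each point contributes $(m-1)^2-m(m-2)=1$ to the vortex number.

The datum determines the points $p_j$ and the spaces $t_jS^{m-2}$. If $tS^{m-2}=t'S^{m-2}$, then $t'=ft$ for a rational function $f$ with $fS^{m-2}=S^{m-2}$. Multiplication by $f$ has an eigenvector in $S^{m-2}$, so $f$ is constant. Hence the datum determines each $[t_j]$, and the assertion follows from Theorem \ref{th2}.

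\medskip

Consider a single vortex, $n=1$. For $r=1$ its data form $\C\times\PP^1$, in agreement with the orientation sphere found in \cite{AK}. For $r\ge2$, regard $t$ as an $r\times2$ matrix. Its class modulo scalars and $U(r)$ is the matrix
\[
t^\dagger t/\tr(t^\dagger t),
\]
which is a point of the closed three-dimensional ball of nonnegative Hermitian $2\times2$ matrices of trace one. A block sum of an $r=1$ vortex and a vacuum has $t$ of rank one, and so lies on the boundary sphere. The interior points give vortices of the same energy $k\mu$ which are not of this form. Their distance from the boundary plays the role of the size of an instanton.

Consider next the smallest sphere, $m=2$ and $r=1$. The columns $Y^1,Y^2$ form a $2\times2$ matrix, and $\Theta$ is its determinant up to sign. If this matrix is diagonal, with entries of squared modulus $\re^{u_1}$ and $\re^{u_2}$, then away from the vortex points \eqref{bps} becomes
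\[
\Delta u_1=2\re^{u_2}(\re^{u_1}-1),\qquad \Delta u_2=2\re^{u_1}(\re^{u_2}-1).
\]
This is the system of \cite{LPY}. Theorem \ref{th1} allows instead an arbitrary $2\times2$ polynomial matrix whose determinant is not identically zero. The choice $u_1=u_2$ gives the Chern--Simons--Higgs equation. So the question of whether the fibers in Theorem \ref{th2} are single points contains the uniqueness problem for topological solutions of that equation.

In general, the parameters in Theorem \ref{th3}(ii) form a manifold of real dimension $4rn$, on which $U(r)$ acts with trivial action of its center. Hence the gauge-inequivalent $n$-vortex solutions of \eqref{bps} realize a space of data of dimension at least
\be
4rn-r^2+1,\qquad r=N/m .
\ee
This shows how the count depends on the gauge group once the ansatz of \cite{KKKN,HY} is removed. The number $4rn$ is also the dimension of the space of framed $U(r)$ instantons of charge $n$, as the brane picture leads one to expect.

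\end{document}
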